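\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}} \newcommand{\Z}{{\mathbb Z}} \newcommand{\C}{{\mathbb C}}
\newcommand{\K}{\mathcal{K}} \newcommand{\Ss}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}} \newcommand{\B}{\mathcal{B}}

\begin{document}

\title{On the Beurling and Ingham bounds in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olevskii and Ulanovskii showed that the critical distance between nodes in
$\R^n$ is independent of $n$ for sampling and is of order $n$ for
interpolation. We give short self-contained proofs of the three theorems on
convex spectra behind this result. The sampling theorem comes from one contour
integral. The necessary condition for interpolation comes from the rank of a
matrix. The sufficient condition comes from the fact that two events of
probability greater than $1/2$ must intersect.
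\end{abstract}

\section{Introduction}

\subsection{Spaces}

Throughout, $\Ss$ and $\K$ are compact convex bodies in $\R^n$, $n\geq1$,
symmetric about the origin. We write $|\K|$ for the volume,
$\Vert\cdot\Vert_\K$ for the norm with unit ball $\K$, and $\K^o$ for the
polar body. The Euclidean unit ball is $\B$, and
$$
\hat F(t)=(2\pi)^{-n/2}\int_{\R^n}e^{-it\cdot x}F(x)\,dx .
$$

\noindent{\bf Definition 1.1} {\sl $PW_\Ss$ is the space of functions
$\hat F$ with $F\in L^2(\R^n)$ vanishing outside $\Ss$. $B_\K$ is the space of
bounded continuous functions whose distributional spectrum lies in $\K$.}

\medskip
Beyond textbook analysis we need only the Paley--Wiener theorem for bounded
functions (see \cite[Ch.~III, \S4]{sw} and \cite[\S1.1]{ou}).

\medskip\noindent{\bf Theorem A} {\sl Each $f\in B_\K$ extends to an entire
function on $\C^n$ such that
$|f(u+iv)|\leq Ce^{\Vert v\Vert_{\K^o}}$, $u,v\in\R^n$, for some constant $C$.}

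\subsection{Sampling and interpolation}

{\bf Definition 1.2} {\sl A set $\La\subset\R^n$ is

(i) a sampling set (SS) for $B_\K$ if
$\Vert f\Vert_\infty\leq C\sup_\La|f|$ on $B_\K$ for some $C$;

(ii) an interpolation set (IS) for $PW_\Ss$ if each element of $l^2(\La)$ is
the restriction of a function from $PW_\Ss$;

(iii) $\K$-separated if $(\La-\La)\cap\K=\{0\}$.}

\medskip
We shall use two standard facts. First, $\La$ is an IS for $PW_{r\Ss}$ exactly
when $r\La$ is an IS for $PW_\Ss$. Second, $\La$ is an IS for $PW_\Ss$ as soon
as $\int_\Ss|P|^2$ is bounded away from zero over all finite sums
\begin{equation}\label{P}
P(t)=\sum_{\lambda\in\La}c_\lambda e^{-i\lambda\cdot t},\qquad
\sum|c_\lambda|^2=1 .
\end{equation}
Indeed, for $a\in l^2(\La)$ the functional
$\sum c_\lambda e^{-i\lambda\cdot t}\mapsto\sum c_\lambda a_\lambda$ is then
bounded in the norm of $L^2(\Ss)$. It is therefore given by integration
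against some $(2\pi)^{-n/2}G$ with $G\in L^2(\Ss)$, and
$\hat G(\lambda)=a_\lambda$.

\subsection{Earlier results}

For the spectrum $[-1,1]$, gaps bounded by a number less than $\pi$ give
sampling (Beurling \cite{b}), and gaps bounded below by a number greater than
$\pi$ give interpolation (Ingham \cite{i}). Beurling also treated the ball in
$\R^n$. Ingham's theorem was carried to $\R^n$ by Kahane \cite{k} and by
Baiocchi, Komornik and Loreti \cite{bkl}.

The main result of Olevskii and Ulanovskii \cite{ou} (see also
\cite{ou1,ou2}) is that the two bounds part ways as $n$ grows. It consists of
three theorems on general convex bodies, numbered 4.1, 5.1 and 5.2 there. We
prove them as follows.

In sec.~2 we obtain the sampling theorem with its sharp constant. The proof in
\cite{ou,ou2} compares a real function with a cosine near a maximum point by
counting zeros, and it needs two approximation arguments. Ours is a single
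residue calculation, valid at every point and for complex functions.

In sec.~3.1 we obtain the necessary condition for interpolation. The proof in
\cite{ou} rests on the Minkowski--Hlawka theorem. We choose the nodes greedily
instead.

In sec.~3.2--3.3 we obtain the sufficient condition. The proof in \cite{ou}
builds an auxiliary entire function for Ingham's method. We use only
Plancherel's theorem. Under the hypothesis used in that proof, the separation
constant drops from $12$ to $4$. The hypothesis printed in \cite{ou} is weaker
than the one used there. For the printed one we get a larger absolute constant,
not $12$; see sec.~3.3--3.4.

The bounds for the ball are deduced in sec.~3.5.

\section{Sampling}

{\bf Theorem 2.1} (\cite[Theorem 4.1]{ou}) {\sl Let $0<\rho<\pi/2$ and
$\La+\rho\K^o=\R^n$. Then}
$$
\Vert f\Vert_\infty\leq\frac1{\cos\rho}\,\sup_\La|f|,\qquad f\in B_\K .
$$

The identity (\ref{res}) below is an integrated form of the classical
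expansion of $(g/\sin)'$, which Duffin and Schaeffer \cite{ds} used to prove
inequalities of Bernstein type. Restricting $f$ to a line is the idea of
\cite{ou2}.

\medskip\noindent{\bf Proof.} Let $0<a<b<\pi$, and let $g$ be an entire
function of one variable with $|g(z)|\leq Ce^{|{\rm Im}\,z|}$. Integrate
$$
\frac{g(z)}{(z-a)(z-b)\sin z}
$$
around the square $|{\rm Re}\,z|,|{\rm Im}\,z|\leq(N+\frac12)\pi$. On its
boundary $|\sin z|\geq e^{|{\rm Im}\,z|}/4$, so the integral is $O(1/N)$.
Thus the residues add up to zero:
\begin{equation}\label{res}
\frac{g(a)}{\sin a}-\frac{g(b)}{\sin b}=\sum_{k\in\Z}(-1)^k\alpha_k\,g(k\pi),
\qquad \alpha_k:=\frac{b-a}{(k\pi-a)(k\pi-b)}>0 .
\end{equation}
The choice $g=\cos$ gives $\sum\alpha_k=\cot a-\cot b$.

Now put $M=\Vert f\Vert_\infty$ and $m=\sup_\La|f|$. Fix $0<a<\pi/2$ and set
$b=a+\rho$. Given $x\in\R^n$, choose $y\in\K^o$ with $x+\rho y\in\La$. By
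Theorem~A we may apply (\ref{res}) to $g(z)=f(x+(z-a)y)$. This yields
$$
\frac{|f(x)|}{\sin a}\leq\frac m{\sin b}+M(\cot a-\cot b).
$$
Take the supremum over $x$. Since $\cot a\leq1/\sin a$, we are left with
$M\cos(a+\rho)\leq m$. Let $a\to0$. \hfill$\Box$

\medskip\noindent{\bf Remark 2.1} As noted in \cite{ou}, the value $\pi/2$ is
critical. If $t_0\in\partial\K$, the zero set $\La$ of
$\sin(t_0\cdot x)\in B_\K$ satisfies $\La+\frac\pi2\K^o=\R^n$.

\medskip\noindent{\bf Remark 2.2} For countable $\La$ the $L^2$ version
follows by the localization used in \cite[\S2]{ou}. Let $f\in PW_\K$ and
$(1+\epsilon)\rho<\pi/2$, and take $\Phi\in PW_{\epsilon\K}$ with $\Phi(0)=1$.
Theorem 2.1, applied to $f(\cdot)\Phi(\cdot-x)\in B_{(1+\epsilon)\K}$, gives
$|f(x)|^2\leq C\sum_\La|f(\lambda)\Phi(\lambda-x)|^2$. Integrating in $x$, we
get $\Vert f\Vert_2^2\leq C\Vert\Phi\Vert_2^2\sum_\La|f(\lambda)|^2$.

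\section{Interpolation}

\subsection{Necessary condition}

{\bf Theorem 3.1} (\cite[Theorem 5.1]{ou}) {\sl If every $\K$-separated set is
an IS for $PW_\Ss$, then $|\Ss|\,|\K|>(2\pi)^n$.}

\medskip
We combine two familiar devices: a saturated packing, and the rank count which
proves Landau's density bound \cite{la} for periodic sets (compare
\cite[Lemma 3.1]{ou}).

\medskip\noindent{\bf Proof.} 1. Replacing $(\Ss,\K)$ by $(r\Ss,\K/r)$, we may
assume $3\K\subset(-2\pi,2\pi)^n$. Take $x_1=0$ and any $x_2$ with
$\Vert x_2\Vert_\K=3/2$. Then $\{x_1,x_2\}+2\pi\Z^n$ is $\K$-separated. Keep
adding points for as long as
$$
\La=\{x_1,\dots,x_N\}+2\pi\Z^n
$$
can be kept $\K$-separated, with distinct cosets. The process stops because
the torus $\R^n/2\pi\Z^n$ is compact. At that moment the sets $x_j+\K$ cover
the torus, and the first two overlap in positive measure. Hence
$N|\K|>(2\pi)^n$.

2. It remains to show that $|\Ss|\geq N$. Since $\La$ is an IS, there are
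$F_j\in L^2$, vanishing outside $\Ss$, with
$$
\int F_j(t)e^{-i(x_k+2\pi l)\cdot t}\,dt=\delta_{jk}\delta_{l0},
\qquad 1\leq j,k\leq N,\ l\in\Z^n .
$$
These integrals are the Fourier coefficients of the $\Z^n$-periodization of
$F_j(t)e^{-ix_k\cdot t}$. So, for almost every $t$,
$$
\sum_{m\in\Z^n:\ t+m\in\Ss}F_j(t+m)\,e^{-ix_k\cdot(t+m)}=\delta_{jk}.
$$
This writes the $N\times N$ identity matrix as a sum of matrices of rank at
most one. There must be at least $N$ of them, that is,
$\sum_m{\bf 1}_\Ss(t+m)\geq N$. Integrate over $[0,1]^n$. \hfill$\Box$

\subsection{Sufficient condition}

{\bf Theorem 3.2} {\sl Let $F$ vanish outside $\K$, let $\Vert F\Vert_2=1$,
and suppose that
$$
\theta:=\int_\Ss|\hat F|^2>\frac12 .
$$
Then every $4\K$-separated set is an IS for $PW_\Ss$.}

\medskip\noindent{\bf Proof.} By rescaling, it is enough to show that a
$2\K$-separated set $\La$ is an IS for $PW_{2\Ss}$. Let $P$ be as in
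(\ref{P}), and let $w=|\hat F|^2$. This is a bounded probability density. The
translates $F(\cdot-\lambda)$ have disjoint supports, so Plancherel's theorem
gives, for every $s$,
\begin{equation}\label{pl}
\int|P(s+t)|^2w(t)\,dt
=\Big\Vert\sum c_\lambda e^{-i\lambda\cdot s}F(\cdot-\lambda)\Big\Vert_2^2=1 .
\end{equation}
Therefore $|P(s+t)|^2w(s)w(t)$ is a probability density on $\R^n\times\R^n$,
and both of its marginals equal $w$. The events $s\in\Ss$ and $t\in\Ss$ have
probability $\theta$ each. So they occur together with probability at least
$2\theta-1$:
$$
0<2\theta-1\leq\int_\Ss\int_\Ss|P(s+t)|^2w(s)w(t)\,dt\,ds
\leq\Vert w\Vert_\infty\int_{2\Ss}|P|^2 . \eqno{\Box}
$$

\noindent{\bf Remark 3.1} Convexity served only to write $\K-\K=2\K$ and
$\Ss+\Ss=2\Ss$. For lattices the argument is the well-known proof that $A+A$
fills a torus when $A$ occupies more than half of it. In the language of
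\cite{i}, the auxiliary function hidden here is $w_1*w_1-w_2*w_2$, where
$w_1=w{\bf 1}_\Ss$ and $w_2=w-w_1$.

\subsection{Concentration}

In \cite{ou} the function $F$ is only required to be concentrated on $\K$. For
$\Vert F\Vert_2=1$ put
$$
\kappa:=\Vert F\Vert_{L^2(\K)}+\Vert\hat F\Vert_{L^2(\Ss)} .
$$
The passage to functions supported by $\K$ is a piece of Hilbert space
geometry, going back to Landau and Pollak \cite{lp}.

\medskip\noindent{\bf Lemma 3.1} {\sl If $\kappa>\sqrt2$, then
$F_1:=F{\bf 1}_\K/\Vert F\Vert_{L^2(\K)}$ satisfies
$\Vert\hat F_1\Vert_{L^2(\Ss)}\geq\kappa^2/2-1$.}

\medskip\noindent{\bf Proof.} For the unit vectors $u=\hat F_1$ and
$v=\hat F{\bf 1}_\Ss/\Vert\hat F\Vert_{L^2(\Ss)}$ we have
$\kappa=\langle u+v,\hat F\rangle$. Hence
$\kappa^2\leq\Vert u+v\Vert_2^2\leq2+2\Vert u\Vert_{L^2(\Ss)}$. \hfill$\Box$

\medskip
Together with Theorem 3.2 this gives

\medskip\noindent{\bf Corollary 3.1} {\sl If
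$\kappa>\sqrt{2+\sqrt2}=1.847\ldots$ for some $F$, then every $4\K$-separated
set is an IS for $PW_\Ss$.}

\medskip
Theorem 5.2 of \cite{ou} has this conclusion with $12\K$. Its hypothesis needs
a comment. It is printed as
\begin{equation}\label{lit}
\Vert F\Vert_{L^2(\K)}>7/8,\qquad\Vert\hat F\Vert_{L^2(\Ss)}>7/8 .
\end{equation}
However, the first step of the proof there uses
\begin{equation}\label{used}
\Vert F\Vert_{L^2(\R^n\setminus\K)}<1/8,\qquad
\Vert\hat F\Vert_{L^2(\Ss)}>7/8 ,
\end{equation}
which does not follow from (\ref{lit}). One may repair the statement by
assuming (\ref{used}), or by squaring the norms in (\ref{lit}). In the first
case $\kappa>(\sqrt{63}+7)/8>1.86$, and in the second
$\kappa>2\sqrt{7/8}>1.87$. Either way, Corollary 3.1 contains the theorem and
improves $12$ to $4$.

\subsection{Weak concentration}

This subsection is needed only to cover (\ref{lit}) exactly as printed. We
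show that any amount of concentration gives a constant independent of the
dimension.

\medskip\noindent{\bf Theorem 3.3} {\sl Let $F$ vanish outside $\K$, let
$\Vert F\Vert_2=1$ and $\theta:=\int_\Ss|\hat F|^2$. If $C>12+48/\theta^2$,
then every $C\K$-separated set is an IS for $PW_\Ss$.}

\medskip
The weight $H$ below is modelled on the function $h$ of \cite[\S5.5]{ou}. What
we add is an average over dilations.

\medskip\noindent{\bf Proof.} Put $R=C/4$, so that
$\epsilon:=12/(R-3)<\theta^2$. It is enough to show that a $4\K$-separated set
$\La$ is an IS for $PW_{R\Ss}$. With $w=|\hat F|^2$, set
$$
H(t):=\int_1^2\int_{\Vert t-\tau y\Vert_\Ss\leq3}w(y)\,dy\,d\tau
=\int_1^2\int_{3\Ss}\tau^{-n}w\Big(\frac{t-a}\tau\Big)\,da\,d\tau .
$$
Clearly $0\leq H\leq1$, and $H\geq\theta$ on $\Ss$. Let $t\notin R\Ss$. For
fixed $y$, the set of $\tau\in[1,2]$ with $\Vert t-\tau y\Vert_\Ss\leq3$ is
empty unless $\Vert y\Vert_\Ss\geq(R-3)/2$. In that case its length is at most
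$6/\Vert y\Vert_\Ss\leq\epsilon$. Hence $H\leq\epsilon$ outside $R\Ss$.

Each product $w(t)w((t-a)/\tau)$ has the form $|\hat G(t)|^2$, where
$G\in L^2$ vanishes outside $\K+\K/\tau\subset2\K$. As in (\ref{pl}),
$\int|P|^2|\hat G|^2=\int|\hat G|^2$ for every $P$ in (\ref{P}). Integrating
in $a$ and $\tau$, and then using (\ref{pl}) with $s=0$, we obtain
$$
\theta^2\leq\int wH=\int|P|^2wH
\leq\Vert w\Vert_\infty\int_{R\Ss}|P|^2+\epsilon . \eqno{\Box}
$$

Under (\ref{lit}) we have $\kappa>7/4$, so Lemma 3.1 provides a function with
$\theta>(17/32)^2$. Thus (\ref{lit}) implies that every $615\K$-separated set
is an IS for $PW_\Ss$. We have not obtained the constant $12$ under
(\ref{lit}) alone, and the argument in \cite{ou} does not give it either.

\subsection{Examples}

{\bf Corollary 3.2} {\sl In every dimension, $\La+\rho\B=\R^n$ with
$\rho<\pi/2$ makes $\La$ an SS for $B_\B$, and $\pi/2$ is critical. On the
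other hand, the property ``every $r\B$-separated set is an IS for $PW_\B$''
fails for $r\leq n/e$ and holds for $r\geq9n$.}

\medskip\noindent{\bf Proof.} The first claim is Theorem 2.1 with Remark 2.1.
Integrating the standard Gaussian density over $\sqrt n\B$ gives
$|\B|\leq(2\pi e/n)^{n/2}$. So Theorem 3.1 forces $r>n/e$.

For the last claim, let $F(x)=\prod\cos(\pi x_j/2)$ on $\Q=[-1,1]^n$ and $F=0$
elsewhere. Then $\Vert F\Vert_2=1$ and
$\int|t|^2|\hat F|^2=\Vert\nabla F\Vert_2^2=\pi^2n/4$, whence
\begin{equation}\label{ch}
\int_{|t|>R\sqrt n}|\hat F|^2\leq\frac{\pi^2}{4R^2}.
\end{equation}
For $R=9/4$ this is less than $1/2$. Since $\Q\subset\sqrt n\B$, Theorem 3.2
applies with $\K=\sqrt n\B$ and $\Ss=\frac94\sqrt n\B$. Now rescale.
\hfill$\Box$

\medskip
For the ball, a better numerical constant in the upper bound is given in
\cite{bkl}.

\medskip\noindent{\bf Remark 3.2} The same $F$ gives the $l^p$ examples of
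\cite[Theorem 5.3]{ou}. Let $T_p$ be the $l^p$-ball of radius $n^{1/p}$. Then
$\Q\subset T_q$ for all $q\geq1$, and $\sqrt n\B\subset T_p$ for
$1\leq p\leq2$. By (\ref{ch}), $F$ vanishes outside $T_q$ and more than $7/8$
of the energy of $\hat F$ lies in $5T_p$. Exchanging $F$ and $\hat F$ handles
the couple in the opposite order.

\subsection{Question}

Is $C>2/\theta$ enough in Theorem 3.3? This would match Theorem 3.2 as
$\theta\to1/2$, and it would give the constant $8$ under (\ref{lit}).

\end{document}
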